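\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\CA}{\mathcal A}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\nd}{(\underline n,\underline d)}
\newcommand{\Not}{\medskip\noindent{\bf Notation: }}
\newcommand{\Obs}{\medskip\noindent{\bf Remark: }}
\newcommand{\Ex}{\medskip\noindent{\bf Example: }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\title{Ideals of Segre-Veronese varieties via transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\begin{quote} ABSTRACT. A theorem of Bernardi says that the $2$-minors of a generic partially symmetric hypermatrix generate the ideal of a Segre-Veronese variety. We deduce it in a few lines, and in every characteristic, from the fact that a permutation is a product of transpositions. The same argument, together with a Koszul complex, gives the ideals of the projections of Veronese varieties considered in her paper.
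\end{quote}}

\section{Introduction}

In this paper we give a short proof of the main theorem of \cite{Be} (Theorem 3.11 there): the homogeneous ideal of $\PP(V_1)\times\cdots\times\PP(V_t)$, embedded by $\CO(d_1,\ldots,d_t)$, is generated by the $2$-minors of a generic $\nd$-symmetric hypermatrix.

The case of Segre varieties is in \cite{Gr} (set-theoretically) and \cite{Ha}; for Veronese varieties see \cite{Pu}. Following \cite{Ha}, Bernardi starts from the set-theoretic statement and argues that the ideal of minors is prime, using ``weak generic hypermatrices'', a localization and a triple induction. Other approaches first show that the ideal of the variety is generated by quadrics and then identify the quadrics. This can be done with Kostant's theorem (see the introduction of \cite{Be}) or with cohomology, as in \cite{SS}, where a single flattening is shown to suffice in most cases.

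The simplest earlier proofs we know are toric. One uses Sturmfels' sorting (\cite{St}, Theorem 14.2), extended to algebras of Segre-Veronese type in \cite{OH} and \cite{AHOT}. Sorting gives more, namely a Gr\"obner basis. If only generators are wanted, one still has to define sorted monomials, prove that sorting pairs of factors terminates, check that a sorted monomial is determined by its image, and express the sorting binomials through minors. Another proof specializes the results on symmetric exchange relations of polymatroids (\cite{HH}, Theorem 5.3, and \cite{Ni} for products).

Both methods are designed for situations where only some exchanges of indices are allowed, so that the exchanges must be chosen and shown to make progress. Our idea is that for a Segre-Veronese variety no choice is needed. A product of full symmetric groups acts on the indices of a monomial, and each transposition acts trivially modulo the minors (Lemma \ref{swap}). This gives the theorem at once (Theorem \ref{main}). There is no ordering, normal form or termination argument. The set-theoretic statement, primeness, and the Segre and Veronese cases are all consequences.

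The ingredients are not new. The reduction to monomials with equal image is the usual one for toric ideals (\cite{St}, Lemma 4.1). Monomials are written as tables in \cite{Ra}, for example, and single exchanges are the relations of \cite{HH}. Interchanges of tensor factors are used in a similar spirit in \cite{Br}, Section 5.10, to describe the Segre and Veronese embeddings in tensor categories. What we offer is the resulting shortcut, which we have not seen written down for this theorem.

The proof is complete in Section \ref{SV}. In Section \ref{Proj} we apply the same idea to the two remaining results of \cite{Be}, on projections of Veronese varieties (Theorem \ref{proj}).

\section{Preliminaries}

Throughout, $K$ is an algebraically closed field of any characteristic.

A hypermatrix is an array $\CA=(f_\alpha)$ of elements of a ring, whose index $\alpha=(\alpha_1,\ldots,\alpha_D)$ runs over a product of $D$ finite sets. For $P\subset\{1,\ldots,D\}$, the corresponding flattening of $\CA$ is the matrix with the same entries, in which the positions in $P$ index the rows and the other positions index the columns.

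\begin{defi} The ``$2$-minors'' of $\CA$ are the $2$-minors of its flattenings. They generate an ideal, denoted by $I_2(\CA)$.
\end{defi}

Thus $I_2(\CA)$ is generated by the differences
\begin{equation}\label{minor}
f_\alpha f_\beta-f_{\alpha'}f_{\beta'},
\end{equation}
where $\alpha',\beta'$ arise from $\alpha,\beta$ by exchanging $\alpha_k$ with $\beta_k$ for all $k$ in some set $P$.

The next notion (\cite{Be}, Definition 3.8) is recalled only because it appears in the statement of Bernardi's theorem. A section of $\CA$ is a hypermatrix obtained by fixing one index.

\begin{defi}\label{weak} A hypermatrix over a polynomial ring is ``weak generic'' if its entries are variables, some variable occurs in it exactly once, and the $2$-minors of each section generate a prime ideal.
\end{defi}

\section{Segre-Veronese varieties}\label{SV}

\subsection{Definitions and Remarks}

Fix vector spaces $V_1,\ldots,V_t$ of dimensions $\underline n=(n_1,\ldots,n_t)$ and positive integers $\underline d=(d_1,\ldots,d_t)$.

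\Not Let $Y_j=\{y_{j,1},\ldots,y_{j,n_j}\}$ be coordinates on $V_j$; we call them the \emph{letters of type $j$}. Let $K[Y]$ be the polynomial ring in all the letters. A \emph{word} is an element of $Y_1^{d_1}\times\cdots\times Y_t^{d_t}$. Words index the entries of a tensor in $V_1^{\otimes d_1}\otimes\cdots\otimes V_t^{\otimes d_t}$.

\begin{defi} To each word $\alpha$ attach a variable $x_\alpha$, with $x_\alpha=x_\beta$ exactly when $\alpha$ and $\beta$ differ by a reordering of the letters of each type. Let $R=R_{[\underline n,\underline d]}$ be the polynomial ring in these variables. The array $\CA=(x_\alpha)$ is the ``generic $\nd$-symmetric hypermatrix''.
\end{defi}

The ring $R$ is the coordinate ring of $\PP(H_1\otimes\cdots\otimes H_t)$, where $H_j\subset V_j^{\otimes d_j}$ is the space of symmetric tensors.

\begin{defi} The ``Segre-Veronese variety'' $\CS=\CS_{d_1,\ldots,d_t}(V_1\otimes\cdots\otimes V_t)$ is the set of points $[v_1^{\otimes d_1}\otimes\cdots\otimes v_t^{\otimes d_t}]$ of this projective space, with $0\neq v_j\in V_j$.
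\end{defi}

\Obs The entry of such a tensor at $\alpha$ is the product of the letters of $\alpha$, evaluated at $(v_1,\ldots,v_t)$. As $K$ is infinite, $I(\CS)$ is therefore the kernel of the $K$-algebra homomorphism
$$\varphi:R\longrightarrow K[Y],\qquad x_\alpha\longmapsto\hbox{the product of the letters of }\alpha.$$

\subsection{Tables}

\begin{defi} A ``table'' $T$ is a finite list of words, written as rows one under the other. We denote by $x_T$ the product of the variables $x_\alpha$ over the rows $\alpha$ of $T$.
\end{defi}

Every monomial of $R$ is of the form $x_T$, and $\varphi(x_T)$ is the product of all the letters in $T$.

\begin{lemma}\label{swap} Transposing two letters of the same type in a table $T$ does not change $x_T$ modulo $I_2(\CA)$.
\end{lemma}

\begin{proof} If the two letters are in the same row, $x_T$ does not change at all. If they are in different rows $\alpha$ and $\beta$, we may therefore reorder $\beta$ so that they are in the same column. The transposition then replaces the factor $x_\alpha x_\beta$ by $x_{\alpha'}x_{\beta'}$, as in (\ref{minor}).
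\end{proof}

\Ex Let $\underline d=(2,1)$, with letters $a,b,c$ of type $1$ and $p,q$ of type $2$. The transpositions
$$\begin{pmatrix}a&a&p\\ b&c&q\end{pmatrix}\longrightarrow
\begin{pmatrix}b&a&p\\ a&c&q\end{pmatrix}\longrightarrow
\begin{pmatrix}b&a&q\\ a&c&p\end{pmatrix}$$
give $x_{aap}\,x_{bcq}\equiv x_{abp}\,x_{acq}\equiv x_{abq}\,x_{acp}$ modulo $I_2(\CA)$.

\subsection{Ideals of Segre-Veronese varieties}

\begin{theorem}\label{main} If $\CA$ is the generic $\nd$-symmetric hypermatrix, then
$$I(\CS_{d_1,\ldots,d_t}(V_1\otimes\cdots\otimes V_t))=I_2(\CA)\subset R_{[\underline n,\underline d]}.$$
\end{theorem}

\begin{proof} The two terms of a minor (\ref{minor}) involve the same letters, so $I_2(\CA)\subseteq\ker\varphi$.

Suppose that $\varphi(x_T)=\varphi(x_{T'})$. Then each letter occurs equally often in $T$ and in $T'$, so $T'$ is obtained from $T$ by permuting the letters of each type. A permutation is a product of transpositions, hence $x_T\equiv x_{T'}$ modulo $I_2(\CA)$ by Lemma \ref{swap}.

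The distinct monomials $\varphi(x_T)$ form a basis of $\varphi(R)$, so there is a well defined linear map $\varphi(R)\to R/I_2(\CA)$ sending $\varphi(x_T)$ to the class of $x_T$. Its composition with $\varphi$ is the quotient map $R\to R/I_2(\CA)$. Therefore $\ker\varphi\subseteq I_2(\CA)$.
\end{proof}

Theorem 3.11 of \cite{Be} contains one more assertion, which now follows.

\begin{corol} The ideal $I_2(\CA)$ is prime and $\CA$ is weak generic.
\end{corol}

\begin{proof} The ideal $I_2(\CA)=\ker\varphi$ is prime because $K[Y]$ is a domain. The entries of $\CA$ are variables, and the one whose word uses only $y_{1,1},\ldots,y_{t,1}$ occurs once. A section is either a single entry, whose ideal of minors is zero, or a generic symmetric hypermatrix in a subset of the variables, with one $d_j$ lowered by $1$ (and $V_j$ omitted if $d_j=1$). So its ideal of $2$-minors is prime, and stays prime when the other variables are adjoined.
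\end{proof}

\Obs The proof of $\ker\varphi=I_2(\CA)$ is valid over any commutative ring. It also shows that the minors (\ref{minor}) for which $P$ is a single position already generate the ideal.

\Obs Weak genericity alone does not imply primeness, contrary to Proposition 3.10 in the arXiv text of \cite{Be}. The matrix $\left(\begin{smallmatrix}u_1&u_2\\ u_2&u_2\end{smallmatrix}\right)$ satisfies Definition \ref{weak}, and its determinant is $u_2(u_1-u_2)$. That proposition is also used in \cite{Be} for projections, so we treat them directly below.

\section{Projections of Veronese varieties}\label{Proj}

As in \cite{CHTV}, \cite{Ha} and \cite{Be}, we factor the parameterization through a polynomial ring with one new variable for each generator of the ideal of the centre. Transpositions give the kernel of the first map, and a standard Koszul complex argument deals with the second.

\subsection{The centre of the projection}

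Let $S=K[w_0,\ldots,w_n]$. Let $\CL=(L_{i,j})$, with $1\le i\le p$ and $0\le j\le p$, be a matrix of forms of degrees $b_i-a_j$, whose signed maximal minors $F_j$ have degrees $a_j$. Thus $\sum_jL_{i,j}F_j=0$. Let $V\subset\PP^n$ be defined by $J=(F_0,\ldots,F_p)$. We fix integers $e<d$ and assume:
\begin{itemize}
\item[(H1)] $a_j\in\{e-1,e\}$ and $b_i\le d$ for all $i,j$;
\item[(H2)] for every $c\ge1$, the locus in $\PP^n$ where $\CL$ has rank at most $p-c$ is empty or has codimension greater than $c$.
\end{itemize}
Let $X_{V,d}$ be the closure of the image of $\PP^n$ under the linear system $J_d$. It is the projection of the $d$-th Veronese variety from the image of $V$.

\Obs This covers the centres of \cite{Be}, Theorems 4.7 and 5.2. They have degree $\binom{\tau+1}{2}+k$, with $0\le k\le\tau$ and $0<\tau\le d-2$. Their Hilbert-Burch matrices have $a_j\in\{\tau,\tau+1\}$ and $b_i\le\tau+2$, so (H1) holds with $e=\tau+1$. We check (H2) in the two cases.
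\begin{itemize}
\item For general points in $\PP^2$, the matrix $\CL$ presents $J$, which is locally generated by two elements. So the rank is $p-1$ at the points and $p$ elsewhere.
\item For a matrix of generic linear and quadratic forms on $\PP^n$, evaluation at any point maps the space of such matrices onto the space of scalar matrices, where rank at most $p-c$ has codimension $c(c+1)$. By counting dimensions, the locus in (H2) is empty or has that codimension.
\end{itemize}
The boundary case of $\binom d2$ general points, for which \cite{Be} refers to \cite{GG}, is covered too: all $a_j$ equal $d-1$, all $b_i$ equal $d$, and we take $e=d-1$.

\Not Let $U_0,\ldots,U_p$ be new variables, and put
$$\ell_i=\sum_jL_{i,j}U_j,\qquad G=\{U_j\mid a_j=e\}\cup\{w_hU_j\mid a_j=e-1,\ 0\le h\le n\}.$$
Let $R'=K[x_{u,g}]$, where $u$ runs over the monomials of $S_{d-e}$ and $g\in G$. Define
$$R'\stackrel{\psi}{\longrightarrow}S[U]\stackrel{\pi}{\longrightarrow}S,\qquad \psi(x_{u,g})=ug,\quad \pi(w_h)=w_h,\quad\pi(U_j)=F_j.$$
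The forms $\pi\psi(x_{u,g})$ span $J_d$, and in these coordinates $I(X_{V,d})=\ker(\pi\psi)$. The hypermatrix of \cite{Be} is $\CA'=(x_{w_hv,g})$; its three indices are $h$, a monomial $v\in S_{d-e-1}$, and $g\in G$.

Let $E_m$ be the span of the monomials $vU_{j_1}\cdots U_{j_m}$ with $v\in S$ of degree $\sum_k(d-a_{j_k})$. Distributing the factors of $v$ among the $U_{j_k}$ shows that $E_m=\psi(R'_m)$. We consider two families of linear forms in $R'$:
\begin{itemize}
\item[(a)] the differences $x_{u,g}-x_{u',g'}$ with $ug=u'g'$;
\item[(b)] for each $i$ and each monomial $v\in S_{d-b_i}$, a form $\lambda_{v,i}$ with $\psi(\lambda_{v,i})=v\ell_i\in E_1$.
\end{itemize}

\Obs The forms (b) are the linear equations of \cite{Be}. The forms (a) identify coordinates which stand for the same product, as is done implicitly in the count of relations in Section 4.1 there. If these coordinates are kept distinct, (a) must be listed. For one point in $\PP^2$, with $e=2$ and $d=3$, there are $18$ coordinates and $3$ forms (b), while $\dim J_3=9$.

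\subsection{Relations}

\begin{lemma}\label{kerpsi} The kernel of $\psi$ is generated by $I_2(\CA')$ and the forms {\rm(a)}.
\end{lemma}

\begin{proof} Clearly $\psi$ kills (a), and it kills the minors because $\psi(x_{w_hv,g})=w_h\cdot v\cdot g$.

Modulo (a), a variable is determined by its image $w_{h_1}\cdots w_{h_r}U_j$, where $r=d-a_j$. Write it as a row of $r$ letters with the label $U_j$. Two monomials with the same image give, after reordering the rows, tables with the same labels in the same order, and so of the same shape. They contain each letter equally often, hence they differ by transpositions of letters.

A transposition within a row changes nothing modulo (a). If $w_h$ and $w_k$ lie in different rows then, since $d>e$, these rows can be represented by variables $x_{w_hv,g}$ and $x_{w_kv',g'}$. The transposition replaces their product by $x_{w_kv,g}\,x_{w_hv',g'}$, which is congruent to it modulo $I_2(\CA')$. We conclude as in Theorem \ref{main}.
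\end{proof}

We will use the following standard fact (\cite{BH}, Sections 1.6 and 2.1): if $p$ polynomials define a subscheme of codimension $p$ in an affine space, then their Koszul complex is acyclic and the subscheme has no embedded components.

\begin{lemma}\label{kerpi} For $m\ge1$, the space $E_m\cap\ker\pi$ is the sum of the spaces $v\ell_iE_{m-1}$, over all $i$ and all monomials $v\in S_{d-b_i}$.
\end{lemma}

\begin{proof} Let $A$ be the coordinate ring of a chart $w_h=1$, and let $B=A[U]/(\ell_1,\ldots,\ell_p)$. Every component of $\mathrm{Spec}\,B\subset\mathbb A^n\times\mathbb A^{p+1}$ has dimension at least $n+1$. Where $F_j\neq0$, the equations $\ell_i=0$ express the other $U$'s as multiples of $U_j$. So $\mathrm{Spec}\,B$ is a line bundle over the dense open set where $\CL$ has rank $p$. Where the rank is $p-c$ with $c\geq 1$, the fibres have dimension $c+1$, and by (H2) their union has dimension at most $n$.

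Hence $\mathrm{Spec}\,B$ is irreducible, generically reduced and of codimension $p$. It follows that $B$ is a domain, resolved by the Koszul complex of the $\ell_i$. Choose $j$ with $F_j\ne0$. The part of $B$ of degree $m$ in $U$ embeds in its localization $A[F_j^{-1}]\,U_j^m$, so the map induced by $\pi$ is injective on it.

The part of degree $m$ in $U$ of the Koszul complex therefore gives an exact sequence of sheaves on $\PP^n$,
$$0\to C_m\to\cdots\to C_1\to C_0\stackrel{\pi}{\to}\CO(md),\qquad
C_q=\bigoplus\CO\Big(\sum_{k=1}^{q}(d-b_{i_k})+\sum_{k=1}^{m-q}(d-a_{j_k})\Big),$$
where the direct sum is over $i_1<\cdots<i_q$ and $j_1\le\cdots\le j_{m-q}$. By (H1) all the twists are non negative, so the $C_q$ have no higher cohomology. Splitting into short exact sequences and starting from the left, we see that their images have none either. Hence $H^0(C_1)\to H^0(C_0)\to S_{md}$ is exact. Here $H^0(C_0)=E_m$, and the image of $H^0(C_1)$ is the sum in the statement.
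\end{proof}

\subsection{The ideal of the projection}

\begin{theorem}\label{proj} Under {\rm(H1)} and {\rm(H2)}, the ideal $I(X_{V,d})\subset R'$ is generated by the $2$-minors of $\CA'$ and the linear forms {\rm(a)} and {\rm(b)}.
\end{theorem}

\begin{proof} All these elements lie in the homogeneous ideal $\ker(\pi\psi)$. Conversely, let $f\in R'_m$, with $m\geq 1$ and $\pi\psi(f)=0$. By Lemma \ref{kerpi} there are $f_{v,i}\in R'_{m-1}$ such that $\psi(f)=\sum v\ell_i\,\psi(f_{v,i})$. Then $f-\sum\lambda_{v,i}f_{v,i}\in\ker\psi$, and Lemma \ref{kerpsi} applies.
\end{proof}

\end{document}
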